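\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\tr}{\mathsf T}
\setlist[enumerate]{label=\textnormal{(\alph*)}}

\title{Finite Sums of Weighted Composition Operators\\ on Paley--Wiener Spaces of Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We study finite sums of weighted composition operators
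\[
L=\sum_{j=1}^N W_{\psi_j,\varphi_j}:B_K^p\longrightarrow B_\Omega^q,
\qquad 0<p,q\le\infty,
\]
where the spectra $K\subset\R^n$ and $\Omega\subset\R^m$ are arbitrary convex bodies. We determine the norm and the essential norm of $L$ up to constants that depend only on $n,N,p,q$. For a single operator in one variable, this closes the gap between the upper and lower estimates of Hai, Huy and Tien.

\smallskip\noindent
We characterize boundedness and compactness, and we extend their no-cancellation principle from two summands to any number of summands in any dimension. When the symbols are distinct, each summand is dominated by the sum, so the principle also holds for the Schatten classes and, in the Banach range, for every injective operator ideal. It fails for infinite sums, for real-analytic symbols, and for nonconvex target spectra.

\smallskip\noindent
We also find all components of the space of nonzero weighted composition operators. In one variable there are at most three, but in several variables there can be a continuum.
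\end{abstract}

\tableofcontents

\section{Introduction}

Let $K\subset\R^n$ be a convex body, that is, a compact convex set with nonempty interior, and let $H_K(y)=\max_{\xi\in K}\xi\cdot y$. For $0<p\le\infty$, the Paley--Wiener space $B_K^p$ consists of the entire functions on $\C^n$ such that
\[
\|f\|_p:=\|f\|_{L^p(\R^n)}<\infty
\qquad\text{and}\qquad
|f(x+iy)|\le C_f\,e^{H_K(y)}.
\]
The choice $K=[-\sigma,\sigma]$ gives the classical space $B_\sigma^p$. An entire weight $\psi:\C^m\to\C$ and an entire symbol $\varphi:\C^m\to\C^n$ define the operator $W_{\psi,\varphi}f=\psi\cdot(f\circ\varphi)$. Given a second convex body $\Omega\subset\R^m$, we consider
\begin{equation}\label{eq:L}
L=\sum_{j=1}^N W_j:B_K^p\longrightarrow B_\Omega^q,
\qquad W_j=W_{\psi_j,\varphi_j}.
\end{equation}
We call the sum \emph{reduced} if the symbols are pairwise distinct and no weight vanishes identically. Collecting terms brings every nonzero sum to this form.

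\smallskip\noindent
Chac\'on, Chac\'on and Gim\'enez \cite{CCG} showed that bounded composition operators on $B_\pi^2$ have affine symbols, and Mukherjee, Jafari and McInroy \cite{MJM} studied weights for such symbols. In several variables, affine rigidity for a single operator has been proved in various settings by Lebedev \cite{Leb}, by Ikeda, Ishikawa and Sawano \cite{IIS}, by Ishikawa \cite{Ish}, and by Samanta and Sarkar (see the account in \cite[Section~1]{HHT}). Calzi and Peloso \cite{CP} characterized the Carleson measures for $B_K^p$ that are supported within bounded distance of $\R^n$.

\smallskip\noindent
The closest work to ours is that of Hai, Huy and Tien \cite{HHT}, who treat $W_{\psi,\varphi}:B_\sigma^p\to B_\tau^q$ for all exponents. They characterize boundedness and compactness, prove that two operators with distinct symbols cannot cancel, and describe the components of the space of operators. The Hilbert--Schmidt operators on $B_\sigma^2$ were then identified in \cite{EMSS}. The general upper and lower estimates in \cite{HHT} do not match. For $\varphi(z)=az+b$ and $q<p$, the two norm bounds in \cite[Theorem~3.9]{HHT} differ by the factor $(\tau/(\sigma|a|))^{1/p}e^{2\sigma|\im b|}$. For $p\le q$, both norm bounds and both essential-norm bounds can have the wrong order at the same time (Remark~\ref{rem:gap}).

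\smallskip\noindent
On Fock spaces, absence of cancellation for $N$ summands was recently proved by Lin, Lu, Yang and Zu \cite{LLYZ} in one variable and by Yang and Yang \cite{YY} in several. These papers also discuss related work of Cho, Choe, Koo and Tien and of Tong and Yang. The constants in the norm comparisons of \cite{LLYZ,YY} depend on the symbols.

\smallskip\noindent
Our first aim is to find the true order of the norm. Put
\[
\frac1r:=\max\Bigl\{0,\frac1q-\frac1p\Bigr\}.
\]
Theorem~\ref{thm:norm} attaches explicit numbers $d_{j,k}$, $k\in\Z^n$, to each bounded sum and shows that
\[
\|L\|\simeq\max_j\|(d_{j,k})_k\|_{\ell^r},
\qquad
\|L\|_e\simeq\max_j\limsup_{|k|\to\infty}d_{j,k}.
\]
The constants depend only on $n,N,p,q$. They are independent of the spectra, the weights and the symbols, so the formulas remain valid as symbols approach one another. For one operator in one variable, with $a\neq0$, the first formula reads
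\[
\|W_{\psi,az+b}\|\simeq
e^{\sigma|\im b|}\,\ell^{-1/p}\,
\bigl\|(\|\psi\|_{L^q(J_k)})_k\bigr\|_{\ell^r},
\qquad
\ell=\max\{1/\sigma,\,2|\im b|\},
\]
where the $J_k$ are consecutive intervals of length $\ell/|a|$.

\smallskip\noindent
Our second aim is a complete qualitative description. A reduced sum is bounded if and only if each summand is, and the same holds for compactness (Corollary~\ref{cor:nocancel}). A nonzero operator $W_{\psi,\varphi}$ is bounded exactly when $\varphi(z)=Az+b$ with a real matrix $A$, the weight is bounded with spectrum in the Minkowski difference
\[
S(A):=\{\eta\in\R^m:\eta+A^\tr K\subset\Omega\},
\]
and it has a finite mixed norm, $L^q$ along $\ker A$ and $L^r$ across it (Theorem~\ref{thm:criterion}). The absence of cancellation comes from an inequality
\[
\|W_jf\|_q\le C\sum_{\mu=1}^M\|LR_\mu f\|_q
\]
with bounded operators $R_\mu$ that do not depend on the weights (Theorem~\ref{thm:domination}). One argument covers all exponents. Finally, Theorem~\ref{thm:components} determines the components of the space of nonzero operators from the geometry of the sets $S(A)$.

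\smallskip\noindent
Several ideas are borrowed. Testing on localized packets and approximating by damped dilations follow \cite{HHT}. Isolating one summand by a polynomial that vanishes at the other symbols, and then multiplying the resulting inequalities, is done on Fock spaces in \cite{LLYZ,YY}. We use polynomials in an exponential, as in Prony's method, because multiplication by a coordinate is unbounded on $B_K^p$. The use of random signs goes back to Luecking \cite{Lue}. The uniform constants come from adapting the packets to the caps of $K$ and from an interpolation lemma that needs no separation of the nodes.

\smallskip\noindent
Section~\ref{sec:tools} prepares the analytic tools. Section~\ref{sec:wco} contains the structural reduction, the norm formulas, and the criteria for one operator. Cancellation is treated in Section~\ref{sec:cancel} and the topology in Section~\ref{sec:topology}.

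\bigskip\noindent
\textbf{Notation.}
The implicit constants in $\lesssim$ and $\simeq$ depend only on $n,N,p,q$. Constants written $C$ may depend on other fixed data. The product $\xi\cdot z$ is bilinear, and $e_\xi(z)=e^{-i\xi\cdot z}$, so that $|e_\xi(x+iy)|=e^{\xi\cdot y}$. The closed real unit ball is $\B$, and $dV$ is Lebesgue measure on $\C^n$. The essential norm $\|L\|_e$ is the distance from $L$ to the compact operators, in norm or quasi-norm. The zero vector space carries counting measure.

\section{Analytic tools for convex spectra}\label{sec:tools}

\subsection{Basic estimates}

We define $B_S^p$ in the same way for every compact convex $S\subset\R^n$, with $B_\varnothing^p=\{0\}$. The \emph{spectrum} of a bounded function is the support of its Fourier transform, normalized so that $e_\xi$ has spectrum $\{\xi\}$. By the Paley--Wiener--Schwartz theorem \cite[Theorem~7.3.1]{Hor} and the Phragm\'en--Lindel\"of principle, a bounded function belongs to $B_S^\infty$ exactly when its spectrum lies in $S$. The Plancherel--P\'olya inequality \cite[Theorem~4, p.~50]{Lev}, applied on lines parallel to $y$ (Phragm\'en--Lindel\"of for $p=\infty$), gives
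\begin{equation}\label{eq:PP}
\|f(\cdot+iy)\|_p\le e^{H_S(y)}\|f\|_p,\qquad f\in B_S^p.
\end{equation}
Put $f_R^\#(z)=\max_{|\zeta|\le R}|f(z+\zeta)|$, where $\zeta\in\C^n$. From \eqref{eq:PP} and the sub-mean value inequality,
\begin{equation}\label{eq:max}
\|f_R^\#\|_p\le C\|f\|_p,
\qquad
f_R^\#(x+iy)\le Ce^{H_S(y)}\|f\|_p.
\end{equation}
Thus $B_S^p$ is complete, and its closed unit ball is compact for locally uniform convergence. Cauchy's estimate and \eqref{eq:max} show that the translation $f\mapsto f(\cdot+w)$ depends continuously on $w\in\C^n$ in operator norm. Convolution with a Schwartz function $\kappa$ is bounded on $B_S^p$ for every $p$, because
\[
|f*\kappa(x)|\le\sum_{k\in\Z^n}f^\#_{\sqrt n}(x-k)\int_{k+[0,1)^n}|\kappa|.
\]

In each dimension, fix a smooth function $\chi\ge0$ supported in $\B$ with $\int\chi=1$, and set
\[
h(\zeta)=\int e_\eta(\zeta)\chi(\eta)\,d\eta,
\qquad
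h_\alpha(\zeta)=\zeta^\alpha h(\zeta)
\]
for multi-indices $\alpha$. Then $h(0)=1$, $|h|\le1$ on $\R^n$, and $|h(\zeta)|\ge\frac12$ for $|\zeta|\le\frac14$. For every $M$,
\begin{equation}\label{eq:h}
|h_\alpha(\zeta)|\le C_{n,\alpha,M}(1+|\zeta|)^{-M}e^{|\im\zeta|}.
\end{equation}

\subsection{Caps, packets and sampling}

The behavior of $B_K^p$ on the plane $\R^n+iv$ is governed by the cap
\[
K_v:=\{\xi\in K:\xi\cdot v\ge H_K(v)-1\}.
\]
This is a convex body. By John's theorem \cite{John}, we may fix a point $\xi_v$ and an invertible real matrix $T_v$ such that
\[
\xi_v+T_v^\tr\B\subset K_v\subset\xi_v+nT_v^\tr\B.
\]
The width $\omega_v(s)=\max_{\xi,\xi'\in K_v}(\xi-\xi')\cdot s$ then satisfies
\begin{equation}\label{eq:width}
2|T_vs|\le\omega_v(s)\le2n|T_vs|,\qquad s\in\R^n.
\end{equation}
In particular $|T_vv|\le\frac12$. Also $|\det T_v|\simeq|K_v|$, the volume of $K_v$. Define
\[
\Phi(v):=e^{H_K(v)}|K_v|^{1/p},
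\qquad
Q_{v,k}:=T_v^{-1}\bigl(k+[0,1)^n\bigr),\quad k\in\Z^n.
\]

\begin{lemma}[Stability of caps]\label{lem:caps}
Let $v,s\in\R^n$ satisfy $|T_vs|\le\frac1{4n}$. Then
\begin{enumerate}
\item $H_K(v+s)\le H_K(v)+\xi_v\cdot s+1$;
\item $\frac1{2n}|T_v\zeta|\le|T_{v+s}\zeta|\le2n|T_v\zeta|$ for all $\zeta\in\C^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma_v(\xi)=H_K(v)-\xi\cdot v$, and choose $\xi^*\in K$ with $\gamma_v(\xi^*)=0$. By convexity,
\begin{equation}\label{eq:dilate}
\{\xi\in K:\gamma_v(\xi)\le t\}\subset\xi^*+t(K_v-\xi^*),\qquad t\ge1.
\end{equation}
Since $\omega_v(s)\le\frac12$, it follows that
\[
|(\xi-\xi^*)\cdot s|\le\tfrac12\max\{1,\gamma_v(\xi)\},\qquad\xi\in K.
\]
Hence $(\xi-\xi^*)\cdot(v+s)=-\gamma_v(\xi)+(\xi-\xi^*)\cdot s\le\frac12$ on $K$, which means that $0\le\gamma_{v+s}(\xi^*)\le\frac12$. Together with $|(\xi^*-\xi_v)\cdot s|\le\frac12$, this proves (a).

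Next,
\[
\gamma_{v+s}(\xi)=\gamma_{v+s}(\xi^*)+\gamma_v(\xi)-(\xi-\xi^*)\cdot s.
\]
Therefore $\gamma_{v+s}\le2$ on $K_v$ and $\gamma_v\le2$ on $K_{v+s}$. Applying \eqref{eq:dilate} to $v$ and to $v+s$ gives $\omega_v\le2\omega_{v+s}$ and $\omega_{v+s}\le2\omega_v$. Now \eqref{eq:width} proves (b) for real $\zeta$. The complex case follows because the matrices are real.
\end{proof}

For $w,\zeta\in\C^n$ and $v=\im w$, define the \emph{packets}
\[
g^\zeta_{w,\alpha}(z):=e_{\xi_v}(z-w)\,h_\alpha\bigl(T_v(z-w)-\zeta\bigr),
\qquad
g_{w,\alpha}:=g^0_{w,\alpha}.
\]
They have spectrum in $K_v$ and belong to $B_K^p$. With $\rho=\frac1{8n}$, we measure an entire function near $w$ by
\[
f^*(w):=\max_{|\zeta|\le\rho}
\left|\frac{f(w+T_v^{-1}\zeta)}{e_{\xi_v}(T_v^{-1}\zeta)}\right|.
\]

\begin{lemma}[Sampling and synthesis]\label{lem:sampling}
Let $v\in\R^n$ and $w_k=T_v^{-1}k+iv$ for $k\in\Z^n$.
\begin{enumerate}
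\item For $f\in B_K^p$,
\[
\Bigl\|\Bigl(\sup_{u\in Q_{v,k}}f^*(u+iv)\Bigr)_k\Bigr\|_{\ell^p}\lesssim\Phi(v)\|f\|_p.
\]
\item If $|\alpha|\le N$, $|\zeta|\le\sqrt n+1$, and $c=(c_k)$ is finitely supported, then
\[
\Bigl\|\sum_kc_k\,g^\zeta_{w_k,\alpha}\Bigr\|_p\lesssim\Phi(v)^{-1}\|c\|_{\ell^p}.
\]
\end{enumerate}
In particular, $|f(w)|\lesssim\Phi(\im w)\|f\|_p$ and $\|g_{w,\alpha}\|_p\lesssim\Phi(\im w)^{-1}$ for all $w\in\C^n$ and $|\alpha|\le N$.
\end{lemma}

\begin{proof}
(a) Let $F(\zeta)=f(iv+T_v^{-1}\zeta)/e_{\xi_v}(T_v^{-1}\zeta)$, so that $f^*(u+iv)=F_\rho^\#(T_vu)$. For real $t$ with $|t|\le2\rho$, put $s=T_v^{-1}t$. By \eqref{eq:PP} and Lemma~\ref{lem:caps}(a),
\[
\|F(\cdot+it)\|_p
=|\det T_v|^{1/p}e^{-\xi_v\cdot s}\|f(\cdot+i(v+s))\|_p
\lesssim\Phi(v)\|f\|_p.
\]
This settles $p=\infty$. For $p<\infty$, the sub-mean value inequality on balls of radius $\rho$ gives
\[
\sup_{k+[0,1)^n}(F_\rho^\#)^p
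\lesssim\int_{|t|\le2\rho}\int_{|x-k|\le\sqrt n+1}|F(x+it)|^p\,dx\,dt,
\]
and we sum over $k$.

(b) Since $\xi_v\cdot v\ge H_K(v)-1$ and $|T_vv|\le\frac12$, estimate \eqref{eq:h} with $M=(n+1)\max\{1,1/p\}$ yields
\[
|g^\zeta_{w_k,\alpha}(x)|\lesssim e^{-H_K(v)}(1+|T_vx-k|)^{-M},\qquad x\in\R^n.
\]
Change variables to $T_vx$. Then use the $p$-triangle inequality if $p\le1$, and Young's inequality on $\Z^n$ if $p>1$. The last assertions follow by real translation.
\end{proof}

\subsection{Interpolation by packets}

In the next lemma the nodes may be arbitrarily close together and may lie at very different heights.

\begin{lemma}[Uniform interpolation]\label{lem:interp}
Let $w_1,\dots,w_N\in\C^n$ and let $f$ be entire. There are numbers $c_{j,\alpha}$, $|\alpha|<N$, with $|c_{j,\alpha}|\lesssim f^*(w_j)$ such that
\[
f(w_l)=\sum_{j=1}^N\sum_{|\alpha|<N}c_{j,\alpha}\,g_{w_j,\alpha}(w_l),
\qquad l=1,\dots,N.
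\]
\end{lemma}

\begin{proof}
Write $T_j$ and $\xi_j$ for $T_v$ and $\xi_v$ with $v=\im w_j$.

\smallskip\noindent
\emph{Step 1. Clusters.}
Put $\delta_{jl}=|T_j(w_l-w_j)|$. Among the $N^2+1$ disjoint intervals $(\frac\delta{4n},\delta]$ with $\delta=\rho(4n)^{-\nu}$, $0\le\nu\le N^2$, one contains no $\delta_{jl}$. Fix this $\delta$, and write $j\sim l$ if $\delta_{jl}\le\delta$. In that case $\delta_{jl}\le\frac\delta{4n}$, and Lemma~\ref{lem:caps}(b) compares $T_j$ with $T_l$. Thus $j\sim l$ implies $\delta_{lj}\le2n\delta_{jl}\le\delta$. If also $l\sim l'$, then $\delta_{jl'}\le\delta_{jl}+2n\delta_{ll'}\le\delta$. So $\sim$ is an equivalence relation.

\smallskip\noindent
\emph{Step 2. Polynomial interpolation.}
Let $F$ be holomorphic with $|F|\le1$ on a ball $\{|\zeta|<\delta'\}$, where $\delta'>\delta/4$. Let $\zeta_1,\dots,\zeta_s$ lie in $\{|\zeta|\le\delta/4\}$. We claim that $F$ agrees at these points with a polynomial of degree less than $s$ whose coefficients are bounded in terms of $n,s,\delta,\delta'$ (compare Kergin \cite{Ker}). This is clear for $s=1$. For $s>1$, write
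\[
F(\zeta)=F(\zeta_1)+\sum_{\mu=1}^n(\zeta-\zeta_1)_\mu F_\mu(\zeta),
\qquad
F_\mu(\zeta)=\int_0^1\partial_\mu F\bigl(\zeta_1+t(\zeta-\zeta_1)\bigr)\,dt.
\]
Cauchy's estimate bounds $F_\mu$ on the ball of radius $(\delta'+\delta/4)/2$. By induction we may interpolate each $F_\mu$ at $\zeta_2,\dots,\zeta_s$, and the claim follows.

\smallskip\noindent
\emph{Step 3. One cluster at a time.}
Fix a class $\mathcal C$ and an index $j\in\mathcal C$, and put $\zeta_l=T_j(w_l-w_j)$. Then $|\zeta_l|\le\delta/4$ for $l\in\mathcal C$, and $|\zeta_l|>\delta$ otherwise. The polynomial
\[
\Lambda(\zeta)=\prod_{l\notin\mathcal C}\Bigl(1-\frac{\zeta\cdot\overline{\zeta_l}}{|\zeta_l|^2}\Bigr)
\]
has coefficients $\lesssim1$ and vanishes at $\zeta_l$ for $l\notin\mathcal C$. Moreover $|\Lambda|\ge2^{1-N}$ on $\{|\zeta|\le\delta/2\}$. On this ball,
\[
F(\zeta)=\frac{f(w_j+T_j^{-1}\zeta)}{e_{\xi_j}(T_j^{-1}\zeta)\,h(\zeta)\,\Lambda(\zeta)}
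\]
is holomorphic and bounded by $2^Nf^*(w_j)$. Let $P$ interpolate $F$ at $\zeta_l$, $l\in\mathcal C$, as in Step~2. Then $P\Lambda=\sum_{|\alpha|<N}c_{j,\alpha}\zeta^\alpha$ with $|c_{j,\alpha}|\lesssim f^*(w_j)$. The function $\sum_\alpha c_{j,\alpha}g_{w_j,\alpha}$ equals $f$ at the nodes of $\mathcal C$ and vanishes at the other nodes. Adding these functions over all classes proves the lemma.
\end{proof}

\subsection{Measuring noncompactness}

Call a sequence in $B_K^p$ \emph{null} if it is bounded and tends to zero locally uniformly on $\C^n$. For a bounded operator $L$ of the form \eqref{eq:L}, let $\beta(L)$ be the supremum of $\limsup_k\|Lf_k\|_q$ over all null sequences in the unit ball.

\begin{lemma}[Essential norm and null sequences]\label{lem:beta}
We have $\|L\|_e\simeq\beta(L)$. In particular, $L$ is compact if and only if $\beta(L)=0$.
\end{lemma}

\begin{proof}
Let $(f_k)$ be a null sequence in the unit ball, and let $G$ be compact. Pass to a subsequence along which $\|Lf_k\|_q$ tends to its upper limit and $(Gf_k)$ converges. Since $Lf_l\to0$ pointwise, lower semicontinuity of the $L^q$ norm gives
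\[
\|Lf_k\|_q\le\liminf_l\|L(f_k-f_l)\|_q
\lesssim\|L-G\|+\limsup_l\|Gf_k-Gf_l\|_q.
\]
Letting $k\to\infty$, we get $\beta(L)\lesssim\|L\|_e$.

Conversely, choose a ball $\xi_0+\delta\B\subset K$. For $0<t<1$, put
\[
G_tf(z)=e_{t\xi_0}(z)\,h(t\delta z)\,f\bigl((1-t)z\bigr).
\]
Since $K$ is convex, $G_t$ acts on $B_K^p$, and its norm is at most $(1-t)^{-n/p}$. It is compact, because the unit ball is compact for locally uniform convergence and $h$ vanishes at infinity on $\R^n$. Let $t_k\to0$, and choose $f_k$ in the unit ball with $\|L(I-G_{t_k})f_k\|_q\ge\frac12\|L\|_e$. By local equicontinuity of the unit ball, the sequence $(I-G_{t_k})f_k$ is null, and its norms are $\lesssim1$ for large $k$. Hence $\|L\|_e\lesssim\beta(L)$.
\end{proof}

\section{Weighted composition operators and their sums}\label{sec:wco}

\subsection{Reduction to real affine symbols}

Suppose that the sum $L$ is reduced. For $\theta\in\R^n$, put $X_j=e_\theta\circ\varphi_j$. Call $\theta$ \emph{separating} if the functions $X_1,\dots,X_N$ are pairwise distinct. Almost every $\theta$ is separating, since for $w\neq w'$ the equation $e_\theta(w)=e_\theta(w')$ defines a null set of $\theta$. Define entire functions $c_{j,\nu}$ and $D_j$ by
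\[
\prod_{l\ne j}\Bigl(1-\frac t{X_l}\Bigr)=\sum_{\nu=0}^{N-1}c_{j,\nu}t^\nu,
\qquad
D_j=\prod_{l\neq j}\Bigl(1-\frac{X_j}{X_l}\Bigr).
\]
For separating $\theta$ we have $D_j\not\equiv0$. Since $L(e_{\nu\theta}f)=\sum_lX_l^\nu W_lf$,
\begin{equation}\label{eq:identity}
D_j\,W_jf=\sum_{\nu=0}^{N-1}c_{j,\nu}\,L(e_{\nu\theta}f)
\end{equation}
for every entire $f$. Moreover,
\begin{equation}\label{eq:coeff}
|c_{j,\nu}|\le2^Ne^{|\theta|Y},
\qquad\text{where}\quad Y:=\sum_l|\im\varphi_l|.
\end{equation}
The next lemma will let us divide by $D_j$.

\begin{lemma}[Division]\label{lem:division}
Let $\eta\in\R^m$ and $c\in\C$, and suppose that $D=1-ce_\eta\not\equiv0$. There is a constant $C$ such that $|g|\le C\,(Dg)_1^\#$ on $\C^m$ for every entire function $g$.
\end{lemma}

\begin{proof}
The case $\eta=0$ is trivial. Otherwise fix $0<t\le1$ with $t|\eta|<2\pi$. By continuity there is $\varepsilon>0$ such that $|1-ae^{-i|\eta|\lambda}|\ge\varepsilon$ whenever $|\lambda|=t$ and $|a-1|\le\varepsilon$. If $|D(z)|\ge\varepsilon$, the estimate holds at $z$ with $C=1/\varepsilon$. If not, take $a=ce_\eta(z)$ and apply the maximum principle to $g(z+\lambda\eta/|\eta|)$ on $|\lambda|\le t$.
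\end{proof}

\begin{proposition}[Structure of bounded sums]\label{prop:structure}
Suppose that the reduced sum $L:B_K^p\to B_\Omega^q$ is bounded. Then, for every $j$,
\[
\varphi_j(z)=A_jz+b_j
\qquad\text{and}\qquad
\psi_j\in B^\infty_{S(A_j)},
\]
where $A_j$ is a real $n\times m$ matrix and $b_j\in\C^n$. For separating $\theta$ and every entire $f$,
\begin{equation}\label{eq:pointwise}
|W_jf(z)|\le Ce^{C_0|\theta||\im z|}\sum_{\nu=0}^{N-1}\bigl(L(e_{\nu\theta}f)\bigr)_N^\#(z).
\end{equation}
Here $C_0=\sum_l\|A_l\|$, and $C$ depends only on $\theta$ and the symbols.
\end{proposition}

\begin{proof}
We write $z=x+iy$ and use the test functions
\[
f_{\xi,w}=e_\xi\cdot h\bigl(\delta(\cdot-w)\bigr),\qquad w\in\C^n.
\]
They satisfy $f_{\xi,w}(w)=e_\xi(w)$. If $\xi+2\delta\B\subset K$ and $N|\theta|\le\delta$, then for $0\le\nu<N$ the function $e_{\nu\theta}f_{\xi,w}$ belongs to $B_K^p$. By \eqref{eq:PP}, its norm is at most $C_\delta e^{\delta|\im w|}$. So \eqref{eq:max} gives
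\begin{equation}\label{eq:test}
\bigl(L(e_{\nu\theta}f_{\xi,w})\bigr)_N^\#(z)\le Ce^{H_\Omega(y)+\delta|\im w|}.
\end{equation}

\smallskip\noindent
\emph{Step 1. The symbols are affine.}
Choose a ball $\xi_0+4\delta\B\subset K$ and a separating $\theta$ with $2N|\theta|\le\delta$. Given $z$ and $j$, put $w=\varphi_j(z)$, and choose $\xi\in\xi_0+2\delta\B$ with $(\xi-\xi_0)\cdot\im w=2\delta|\im w|$. Inserting $f_{\xi,w}$ in \eqref{eq:identity} and using \eqref{eq:coeff} and \eqref{eq:test}, we obtain
\[
\bigl|D_j(z)\psi_j(z)e_{\xi_0}(\varphi_j(z))\bigr|\,e^{\delta|\im\varphi_j(z)|}
\le Ce^{H_\Omega(y)+|\theta|Y(z)}.
\]
Multiply these inequalities over $j$. The entire function $F=\prod_jD_j\psi_j\,(e_{\xi_0}\circ\varphi_j)$ is not identically zero, and
\begin{equation}\label{eq:F}
\log|F(z)|+\tfrac\delta2Y(z)\le C(1+|y|).
\end{equation}
Fix $x_0\in\R^m$ with $F(x_0)\ne0$, and let $u\in\R^m$. Averaging \eqref{eq:F} over a circle and using subharmonicity of $\log|F|$ gives
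\[
\int_0^{2\pi}Y(x_0+Re^{it}u)\,dt=O(R),\qquad R\to\infty.
\]
An entire function $\phi(\lambda)=\sum a_k\lambda^k$ satisfies $\pi|a_k|R^k\le\int_0^{2\pi}|\im\phi(Re^{it})|\,dt$ for $k\ge1$. Hence $\lambda\mapsto\varphi_j(x_0+\lambda u)$ is affine. The homogeneous Taylor terms of $\varphi_j$ at $x_0$ of degree at least two therefore vanish on $\R^m$, and so they vanish identically.

\smallskip\noindent
\emph{Step 2. The matrices are real.}
Suppose that $\im(A_ju)\ne0$ for some $u\in\R^m$. By \eqref{eq:F}, the function $\lambda\mapsto F(x_0+\lambda u)$ has exponential type and decays exponentially on $\R$. Its Fourier transform is then real-analytic and compactly supported, hence zero. This contradicts $F(x_0)\neq0$.

\smallskip\noindent
\emph{Step 3. Division by $D_j$.}
For any separating $\theta$, each factor of $D_j$ now has the form $1-ce_\eta$ with $\eta=(A_j-A_l)^\tr\theta$. Applying Lemma~\ref{lem:division} to each factor in turn gives $|W_jf|\le C(D_jW_jf)_N^\#$. Since $Y(z)\le C+C_0|y|$, estimate \eqref{eq:pointwise} follows from \eqref{eq:identity} and \eqref{eq:coeff}.

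\smallskip\noindent
\emph{Step 4. The spectra of the weights.}
Let $\xi$ be an interior point of $K$. Take $\delta$ small and $\theta$ separating with $N|\theta|\le\delta$. Applying \eqref{eq:pointwise} and \eqref{eq:test} to $f_{\xi,\varphi_j(z)}$, we get
\[
|\psi_j(z)e_{A_j^\tr\xi}(z)|\le Ce^{H_\Omega(y)+2C_0\delta|y|}.
\]
Thus $\psi_j$ is bounded on $\R^m$, and its spectrum translated by $A_j^\tr\xi$ lies in $\Omega+2C_0\delta\B$. Let $\delta\to0$. Since the interior of $K$ is dense in $K$, the spectrum of $\psi_j$ lies in $S(A_j)$.
\end{proof}

Note that if $A$ is real and $\psi\in B^\infty_{S(A)}$, then $H_{S(A)}(y)+H_K(Ay)\le H_\Omega(y)$ gives
\begin{equation}\label{eq:growth}
|\psi(z)f(Az+b)|\le C_fe^{H_\Omega(\im z)},\qquad f\in B_K^p.
\end{equation}
For such an operator, boundedness is therefore only a matter of the $L^q$ estimate.

\subsection{Norms and essential norms}

Let $\varphi_j(z)=A_jz+b_j$ with real matrices $A_j$, and put $v_j=\im b_j$. By Proposition~\ref{prop:structure}, this covers every bounded sum. For $x\in\R^m$, define the \emph{effective weights}
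\[
\Psi_j(x):=\max_{|\alpha|<N}
\Bigl|\sum_{l=1}^N\psi_l(x)\,e_{\xi_{v_j}}\bigl(\varphi_l(x)-\varphi_j(x)\bigr)\,
h_\alpha\bigl(T_{v_j}(\varphi_l(x)-\varphi_j(x))\bigr)\Bigr|.
\]
Equivalently, $\Psi_j(x)=\max_{|\alpha|<N}|(Lg_{\varphi_j(x),\alpha})(x)|$. For $N=1$ this is just $|\psi_1(x)|$. Set
\[
E_{j,k}:=\{x\in\R^m:\re\varphi_j(x)\in Q_{v_j,k}\},
\qquad
d_{j,k}:=\Phi(v_j)\,\|\Psi_j\|_{L^q(E_{j,k})}.
\]

\begin{theorem}[Norm and essential norm]\label{thm:norm}
Let $0<p,q\le\infty$, let the weights be entire, and let the symbols be as above, not necessarily distinct. Then
\begin{equation}\label{eq:norm}
\sup\{\|Lf\|_q:f\in B_K^p,\ \|f\|_p\le1\}
\simeq\max_j\|(d_{j,k})_{k\in\Z^n}\|_{\ell^r},
\end{equation}
where both sides may be infinite. If $L:B_K^p\to B_\Omega^q$ is bounded, then
\begin{equation}\label{eq:ess}
\|L\|_e\simeq\max_j\limsup_{|k|\to\infty}d_{j,k}.
\end{equation}
The implicit constants depend only on $n,N,p,q$. In particular, if $q<p$, every bounded sum is compact.
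\end{theorem}

\begin{proof}
Write $\|L\|$ for the left side of \eqref{eq:norm}.

\smallskip\noindent
\emph{Upper estimates.}
Fix $x\in\R^m$ and apply Lemma~\ref{lem:interp} with the nodes $\varphi_j(x)$. The value $Lf(x)$ depends only on the values of $f$ at these nodes. Hence
\[
|Lf(x)|=\Bigl|\sum_{j,\alpha}c_{j,\alpha}(Lg_{\varphi_j(x),\alpha})(x)\Bigr|
\lesssim\sum_j\Psi_j(x)\,f^*(\varphi_j(x)).
\]
Put $m_{j,k}(f)=\Phi(v_j)^{-1}\sup_{u\in Q_{v_j,k}}f^*(u+iv_j)$. For each $j$ the sets $E_{j,k}$ partition $\R^m$, so
\begin{equation}\label{eq:diag}
\|Lf\|_q\lesssim\sum_j\bigl\|(d_{j,k}\,m_{j,k}(f))_k\bigr\|_{\ell^q}.
\end{equation}
By Lemma~\ref{lem:sampling}(a), $\|(m_{j,k}(f))_k\|_{\ell^p}\lesssim\|f\|_p$. H\"older's inequality, or the inclusion $\ell^p\subset\ell^q$ when $p\le q$, gives the upper estimate in \eqref{eq:norm}.

Along a null sequence, each fixed $m_{j,k}$ tends to zero. When the right side of \eqref{eq:norm} is finite, \eqref{eq:diag} therefore gives
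\[
\beta(L)\lesssim\max_j\lim_{R\to\infty}\|(d_{j,k})_{|k|>R}\|_{\ell^r}
=\max_j\limsup_{|k|\to\infty}d_{j,k},
\]
where both of the last two expressions vanish if $r<\infty$.

\smallskip\noindent
\emph{Lower estimates for $p\le q$.}
Assume $\|L\|<\infty$. Fix $j$, and put $v=v_j$ and $w_k=T_v^{-1}k+iv$. If $x\in E_{j,k}$, then $\zeta_0=T_v(\varphi_j(x)-w_k)$ lies in $[0,1)^n$, and $g_{\varphi_j(x),\alpha}$ is a unimodular multiple of $g^{\zeta_0}_{w_k,\alpha}$. The function $\zeta\mapsto(Lg^\zeta_{w_k,\alpha})(x)$ is entire. For $q<\infty$, the sub-mean value inequality gives
\begin{equation}\label{eq:submean}
\Psi_j(x)^q\lesssim\sum_{|\alpha|<N}\int_{|\zeta|\le\sqrt n+1}
|(Lg^\zeta_{w_k,\alpha})(x)|^q\,dV(\zeta),
\qquad x\in E_{j,k}.
\end{equation}
Integrating over $E_{j,k}$, or arguing directly if $q=\infty$, we find that for all $p$ and $q$
\[
d_{j,k}\lesssim\sup_{|\alpha|<N,\ |\zeta|\le\sqrt n+1}
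\bigl\|L\bigl(\Phi(v)g^\zeta_{w_k,\alpha}\bigr)\bigr\|_q.
\]
The functions $\Phi(v)g^\zeta_{w_k,\alpha}$ have norms $\lesssim1$ by Lemma~\ref{lem:sampling}(b). By \eqref{eq:h}, they tend to zero locally uniformly as $|k|\to\infty$, uniformly in $\alpha$ and $\zeta$. Thus
\[
\sup_kd_{j,k}\lesssim\|L\|,
\qquad
\limsup_{|k|\to\infty}d_{j,k}\lesssim\beta(L).
\]
This completes the proof of \eqref{eq:norm} when $p\le q$.

\smallskip\noindent
\emph{Lower estimate for $q<p$.}
Let $(\varepsilon_k)$ be independent random signs. For any finite family of complex numbers $a_k$,
\[
\mathbb E\Bigl|\sum_k\varepsilon_ka_k\Bigr|^q\ge\tfrac12\max_k|a_k|^q,
\]
because changing the sign $\varepsilon_k$ moves the sum by $2|a_k|$. Let $c$ be finitely supported. Since the sets $E_{j,k}$ are disjoint, Lemma~\ref{lem:sampling}(b) gives
\[
\sum_k|c_k|^q\int_{E_{j,k}}|Lg^\zeta_{w_k,\alpha}|^q
\le2\,\mathbb E\Bigl\|L\sum_k\varepsilon_kc_kg^\zeta_{w_k,\alpha}\Bigr\|_q^q
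\lesssim\bigl(\|L\|\,\Phi(v)^{-1}\|c\|_{\ell^p}\bigr)^q.
\]
Integrate in $\zeta$, sum over $\alpha$, and use \eqref{eq:submean}. The result is
\[
\|(c_kd_{j,k})_k\|_{\ell^q}\lesssim\|L\|\,\|c\|_{\ell^p}.
\]
Taking $c_k=d_{j,k}^{r/p}$ on an arbitrary finite set proves $\|(d_{j,k})_k\|_{\ell^r}\lesssim\|L\|$.

\smallskip\noindent
This proves \eqref{eq:norm}. The two estimates for $\beta(L)$ and Lemma~\ref{lem:beta} give \eqref{eq:ess}.
\end{proof}

For $K=[-\sigma,\sigma]$, the cap $K_v$ is an interval of length $2/\ell$, where $\ell=\max\{1/\sigma,2|v|\}$, and we may take $T_v=1/\ell$. This gives the following matching form of the estimates in \cite[Theorems~3.5, 3.7 and~3.9]{HHT}.

\begin{corollary}[One variable]\label{cor:one}
Let $W=W_{\psi,az+b}:B_\sigma^p\to B_\tau^q$ be bounded, with $a\in\R$. Put
\[
\ell=\max\{1/\sigma,2|\im b|\},
\qquad
J_k=\{x\in\R:k\ell\le ax+\re b<(k+1)\ell\}.
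\]
Then, with constants depending only on $p$ and $q$,
\[
\|W\|\simeq\frac{e^{\sigma|\im b|}}{\ell^{1/p}}\bigl\|(\|\psi\|_{L^q(J_k)})_k\bigr\|_{\ell^r},
\qquad
\|W\|_e\simeq\frac{e^{\sigma|\im b|}}{\ell^{1/p}}\limsup_{|k|\to\infty}\|\psi\|_{L^q(J_k)}.
\]
\end{corollary}

\begin{remark}\label{rem:gap}
Take $p=q=2$, $\varphi(z)=z$, $\sigma=1$ and $\tau=d^2$ with an integer $d\ge3$. Let
\[
\psi(z)=\frac1{2d+1}\sum_{|k|\le d}e^{ikz}.
\]
Corollary~\ref{cor:one} gives $\|W\|\simeq\|W\|_e\simeq d^{-1/2}$. For both quantities, the lower bounds in \cite[Theorems~3.5 and~3.7]{HHT} are of order $d^{-1}$ and the upper bounds are of order $1$.
\end{remark}

\begin{remark}
For two summands in one variable, put $\Delta=\varphi_2-\varphi_1$ and $\gamma=e_{\xi_{v_1}}(\Delta)h(\Delta/\ell)$, where $\ell=\max\{1/\sigma,2|v_1|\}$. Then
\[
\Psi_1=\max\bigl\{|\psi_1+\gamma\psi_2|,\ |\gamma\psi_2\Delta|/\ell\bigr\},
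\]
and $\Psi_2$ is given by the symmetric formula. So Theorem~\ref{thm:norm} also determines the distance between any two bounded weighted composition operators, up to constants depending only on $p$ and $q$.
\end{remark}

\subsection{Boundedness and compactness}

For a real $n\times m$ matrix $A$, define the fiber norm of a weight by
\[
\psi_A(x):=\|\psi(x+\cdot)\|_{L^q(\ker A)},
\qquad x\in(\ker A)^\perp.
\]
Thus $\psi_A=|\psi|$ if $A$ is injective, and $\psi_A$ is the number $\|\psi\|_q$ if $A=0$.

\begin{theorem}[Boundedness and compactness]\label{thm:criterion}
Let $0<p,q\le\infty$, and let $\psi\not\equiv0$ and $\varphi$ be entire. Then $W=W_{\psi,\varphi}:B_K^p\to B_\Omega^q$ is bounded if and only if
\begin{enumerate}
\item $\varphi(z)=Az+b$ with a real matrix $A$ and $b\in\C^n$;
\item $\psi\in B^\infty_{S(A)}$;
\item $\psi_A\in L^r((\ker A)^\perp)$.
\end{enumerate}
If $q<p$ or $A=0$, a bounded $W$ is compact. Otherwise a bounded $W$ is compact if and only if $\psi_A(x)\to0$ as $|x|\to\infty$ in $(\ker A)^\perp$.
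\end{theorem}

\begin{proof}
By Proposition~\ref{prop:structure}, we may assume (a) and (b). Tile $X=(\ker A)^\perp$ by unit cubes $I$. The sets $E_k=E_{1,k}$ are invariant under translation by $\ker A$, and $A$ is injective on $X$. Hence each set $E_k\cap X$ meets a bounded number of cubes, and each cube meets a bounded number of these sets. By \eqref{eq:growth} and Theorem~\ref{thm:norm}, $W$ is bounded exactly when
\begin{equation}\label{eq:cubes}
(\|\psi_A\|_{L^q(I)})_I\in\ell^r.
\end{equation}
The norm of this sequence is comparable to $\|W\|$, with constants independent of $\psi$. A bounded $W$ is compact exactly when the sequence tends to zero at infinity. Since $q\le r$, the conditions in the theorem are sufficient.

For necessity, it is enough to show that $\|\psi_A\|_{L^q(I)}$ can be replaced by $\sup_I\psi_A$ in these two statements. If $q=\infty$, the two numbers agree, because $\psi_A$ is lower semicontinuous. Let $q<\infty$, and put $\psi^s=\psi(\cdot+is)$ for $s\in\R^m$ with $|s|\le1$. We have
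\[
W_{\psi^s,\varphi}f=\bigl[W\bigl(f(\cdot-iAs)\bigr)\bigr](\cdot+is).
\]
If $W$ is bounded, \eqref{eq:PP} shows that these operators are uniformly bounded, and they are compact if $W$ is. So the sequences \eqref{eq:cubes} for the weights $\psi^s$ are uniformly bounded in $\ell^r$, and they tend to zero in the compact case. The sub-mean value inequality for $|\psi|^q$, integrated along $\ker A$, gives
\[
\sup_I\psi_A^q\le C\int_{|s|\le1}\ \sum_{\operatorname{dist}(I',I)\le1}\|(\psi^s)_A\|_{L^q(I')}^q\,ds.
\]
Minkowski's inequality in $\ell^{r/q}$ shows that $(\sup_I\psi_A)_I\in\ell^r$. In the compact case, dominated convergence shows that this sequence tends to zero.
\end{proof}

For $K=[-\sigma,\sigma]$ and $\Omega=[-\tau,\tau]$, we have $S(a)=\{\eta:|\eta|\le\tau-\sigma|a|\}$. Theorem~\ref{thm:criterion} then reduces to the criteria of \cite[Section~3]{HHT}, including those for constant symbols.

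\section{Absence of cancellation}\label{sec:cancel}

Estimate \eqref{eq:pointwise} controls $W_jf$ when the spectrum of $f$ stays away from the boundary of $K$. Modulation extends this control to all of $B_K^p$.

\begin{theorem}[Domination]\label{thm:domination}
Let $0<p,q\le\infty$, and let the reduced sum $L:B_K^p\to B_\Omega^q$ be bounded. There are a constant $C$ and bounded operators $R_1,\dots,R_M$ on $B_K^p$ such that $W_jf\in B_\Omega^q$ and
\begin{equation}\label{eq:domination}
\|W_jf\|_q\le C\sum_{\mu=1}^M\|LR_\mu f\|_q,
\qquad f\in B_K^p,\quad j=1,\dots,N.
\end{equation}
The constant $C$ and the operators $R_\mu$ do not depend on the weights, and each $R_\mu$ maps null sequences to null sequences.
\end{theorem}

\begin{proof}
Choose a ball $K_0=\xi_0+\delta\B$ with $\xi_0+2\delta\B\subset K$, and a separating $\theta$ with $N|\theta|\le\delta$. For $0\le\nu<N$, multiplication by $e_{\nu\theta}$ maps $B_{K_0}^p$ isometrically into $B_K^p$. By \eqref{eq:pointwise} and \eqref{eq:max},
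\[
\|W_jf\|_q\le C\sum_{\nu=0}^{N-1}\|L(e_{\nu\theta}f)\|_q,
\qquad f\in B_{K_0}^p.
\]
Take a finite smooth partition of unity on a neighborhood of $K$ whose members are supported in translates $\eta_\lambda+K_0$. Let $\kappa_\lambda$ be the Schwartz kernels of the corresponding Fourier multipliers, and put $P_\lambda f=e_{-\eta_\lambda}\cdot(f*\kappa_\lambda)$. Then $P_\lambda:B_K^p\to B_{K_0}^p$ is bounded. It preserves null sequences, by dominated convergence and normality. Since $f=\sum_\lambda e_{\eta_\lambda}P_\lambda f$,
\[
W_jf=\sum_\lambda(e_{\eta_\lambda}\circ\varphi_j)\,W_jP_\lambda f.
\]
The factors $e_{\eta_\lambda}\circ\varphi_j$ have constant modulus on $\R^m$, because $A_j$ is real. Thus \eqref{eq:domination} holds with the operators $f\mapsto e_{\nu\theta}P_\lambda f$. Finally, $W_jf\in B_\Omega^q$ by Proposition~\ref{prop:structure} and \eqref{eq:growth}.
\end{proof}

Recall that an ideal $\mathcal I$ of operators between Banach spaces is \emph{injective} if $T\in\mathcal I$ and $\|T'f\|\le C\|Tf\|$ for all $f$ imply $T'\in\mathcal I$. The weakly compact, the strictly singular and the absolutely summing operators are examples.

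\begin{corollary}[No cancellation]\label{cor:nocancel}
Let $0<p,q\le\infty$, and let $L:B_K^p\to B_\Omega^q$ be a reduced sum.
\begin{enumerate}
\item $L$ is bounded if and only if every $W_j$ is bounded. In that case $\|L\|$ is comparable to $\max_j\|W_j\|$ and $\|L\|_e$ is comparable to $\max_j\|W_j\|_e$, with constants independent of the weights.
\item $L$ is compact if and only if every $W_j$ is compact.
\item If $p,q\ge1$ and $\mathcal I$ is an injective operator ideal, then $L\in\mathcal I$ if and only if every $W_j\in\mathcal I$.
\item If $p=q=2$ and $L$ is compact, the singular values satisfy
\[
s_{M(k-1)+1}(W_j)\le Cs_k(L),\qquad k\ge1.
\]
Hence $L$ belongs to a Schatten class $\mathcal S_t$, $0<t<\infty$, if and only if every $W_j$ does.
\end{enumerate}
\end{corollary}

\begin{proof}
Each property clearly passes from the summands to the sum. Conversely, \eqref{eq:domination} gives $\|W_j\|\le C\|L\|$ and $\beta(W_j)\le C\beta(L)$. With Lemma~\ref{lem:beta}, this proves (a) and (b). For (c), apply injectivity to $T=(LR_1,\dots,LR_M)$. For (d), choose a subspace $\mathcal H$ of codimension less than $k$ on which $L$ has norm at most $s_k(L)$. Then $W_j$ has norm at most $Cs_k(L)$ on $\bigcap_\mu R_\mu^{-1}\mathcal H$, which has codimension at most $M(k-1)$.
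\end{proof}

The case $n=m=1$, $N=2$ of the equivalences in (a) and (b) is \cite[Theorems~4.2, 4.3 and~4.7]{HHT}. The constants in (a) must depend on the symbols, since translation by $b$ tends to the identity in norm as $b\to0$. Theorem~\ref{thm:norm} describes this loss.

\begin{remark}[Sharpness of the hypotheses]
The principle fails in each of the following wider settings.

\smallskip\noindent
\emph{Infinite sums.} On $B_\pi^2$, the sampling theorem reads
\[
f(z)-\sum_{k\in\Z}\frac{\sin\pi(z-k)}{\pi(z-k)}\,f(k)=0.
\]
This is a strongly convergent sum with distinct symbols. It vanishes, although its first term is not compact.

\smallskip\noindent
\emph{Real-analytic symbols.} Consider
\[
Lf(x)=f\bigl(\sqrt{x^2+1}\bigr)+f\bigl(-\sqrt{x^2+1}\bigr),\qquad x\in\R.
\]
Since $f(w)+f(-w)$ is even, $Lf$ extends to an entire function, of type at most $\sigma$ when $f\in B_\sigma^p$. The preimages of intervals of fixed length under the two symbols have uniformly bounded measure. So Lemma~\ref{lem:sampling}(a) shows that $L$ is bounded on $B_\sigma^p$. But if $f'(0)\neq0$, each summand has a branch point at $i$, so neither summand acts on $B_\sigma^p$.

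\smallskip\noindent
\emph{Nonconvex target spectra.} Let $\psi$ be a Schwartz function whose Fourier transform is supported in $[-4,4]$ and equals $1$ on $[-3,3]$. For $f\in B_1^2$, the transforms of $\psi(x)f(x)$ and $\psi(x)f(-x)$ both equal a fixed nonzero multiple of $f(0)$ on $[-2,2]$. The difference of the two operators therefore maps $B_1^2$ boundedly into the space of $L^2$ functions with spectrum in $[-5,-2]\cup[2,5]$. Neither operator alone does so.
\end{remark}

\section{Topology of the space of operators}\label{sec:topology}

Let $\mathcal W$ be the set of nonzero bounded weighted composition operators from $B_K^p$ to $B_\Omega^q$, with the operator norm or quasi-norm topology. Each member has a unique symbol $Az+b$, by Theorem~\ref{thm:domination} applied to the difference of two representations. We call $A$ its \emph{slope}. When $S(A)\ne\varnothing$, put
\[
Z(A):=\{u\in\R^m:\eta\mapsto\eta\cdot u\text{ is constant on }S(A)\}.
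\]
Thus $Z(A)^\perp$ is the direction space of the affine hull of $S(A)$.

If $\psi\in B^\infty_{S(A)}$ and $\eta\in S(A)$, then $\psi e_{-\eta}$ is bounded on every complex line parallel to a vector of $Z(A)$. By Liouville's theorem,
\begin{equation}\label{eq:invariant}
|\psi(x+u)|=|\psi(x)|,\qquad x\in\R^m,\quad u\in Z(A).
\end{equation}

\begin{lemma}\label{lem:hull}
Suppose that $S(A)$ and $S(A')$ are nonempty and that $A=A'$ on $Z(A)$. Then $S(A')$ lies in the affine hull of $S(A)$. In particular, $Z(A)\subset Z(A')$.
\end{lemma}

\begin{proof}
Take $\eta$ in the relative interior of $S(A)$, and let $\eta'\in S(A')$. The range of $(A-A')^\tr$ lies in $Z(A)^\perp$. So for small $t>0$, the point $\eta(\xi)=\eta+\frac t{1-t}(A-A')^\tr\xi$ belongs to $S(A)$ for all $\xi\in K$. By convexity of $\Omega$,
\[
(1-t)\eta+t\eta'+A^\tr\xi
=(1-t)\bigl(\eta(\xi)+A^\tr\xi\bigr)+t\bigl(\eta'+A'^{\tr}\xi\bigr)\in\Omega.
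\]
Hence $(1-t)\eta+t\eta'\in S(A)$, and $\eta'$ lies in the affine hull of $S(A)$.
\end{proof}

\begin{theorem}[Components]\label{thm:components}
Let $0<p,q\le\infty$. Two operators in $\mathcal W$ with slopes $A$ and $A'$ belong to the same connected component if and only if
\begin{equation}\label{eq:equiv}
Z(A)=Z(A')\qquad\text{and}\qquad A=A'\ \text{ on }Z(A).
\end{equation}
Every component is open and path connected. If $q<p$, then $\mathcal W$ is path connected.
\end{theorem}

\begin{proof}
Condition \eqref{eq:equiv} is an equivalence relation on $\mathcal W$. It suffices to show that its classes are open and path connected. Let $W=W_{\psi,\varphi}$ and $W'=W_{\psi',\varphi'}$ belong to $\mathcal W$, with $\varphi(z)=Az+b$ and $\varphi'(z)=A'z+b'$.

\smallskip\noindent
\emph{Step 1. The classes are open.}
Let $\|T\|_*$ denote the norm of $T:B_K^p\to L^\infty(\R^m)$. By \eqref{eq:max}, $\|T\|_*\le C\|T\|$. With $v=\im b$, Lemma~\ref{lem:sampling} gives $\|W\|_*\lesssim\Phi(v)\|\psi\|_\infty$.

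Suppose that $Au\neq A'u$ for some $u\in Z(A)$. Given $x_0\in\R^m$, take $x=x_0+tu$ with $t$ so large that $\zeta'=T_v(\varphi'(x)-\varphi(x))$ satisfies $|\zeta'|\ge1$. Put $w=\varphi(x)$ and
\[
f(z)=\Bigl(1-\frac{T_v(z-w)\cdot\overline{\zeta'}}{|\zeta'|^2}\Bigr)g_{w,0}(z).
\]
Then $f(\varphi(x))=1$ and $f(\varphi'(x))=0$. Also $\|f\|_p\lesssim\Phi(v)^{-1}$, by Lemma~\ref{lem:sampling}. By \eqref{eq:invariant}, $|(W-W')f(x)|=|\psi(x_0)|$. Taking the supremum over $x_0$, we obtain $\|W-W'\|_*\gtrsim\|W\|_*$.

If \eqref{eq:equiv} fails, Lemma~\ref{lem:hull} shows that $A$ and $A'$ differ on $Z(A)$ or on $Z(A')$. In either case,
\[
\|W-W'\|_*\gtrsim\min\{\|W\|_*,\|W'\|_*\}\ge\|W\|_*-\|W-W'\|_*.
\]
This is impossible when $W'$ is sufficiently close to $W$.

\smallskip\noindent
\emph{Step 2. Restriction to $Z=Z(A)$.}
We claim that $\Gamma f=(f\circ A)|_Z$ defines a bounded operator from $B_K^p$ to $L^q(Z)$. This is clear if $q=\infty$ or $Z=\{0\}$. Otherwise, use \eqref{eq:invariant} and Theorem~\ref{thm:criterion}(c). Since $\psi\not\equiv0$ and $\psi_A$ is finite almost everywhere, $Z\cap\ker A=\{0\}$. Then $\psi_A$ is invariant under translation by a nonzero subspace, which forces $r=\infty$. So $p\le q$ and $A$ is injective on $Z$, and the claim follows from Lemma~\ref{lem:sampling}(a). The same argument shows that $Z(A)=\{0\}$ whenever $q<p$. In that range there is therefore only one class.

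\smallskip\noindent
\emph{Step 3. The classes are path connected.}
Assume \eqref{eq:equiv}, and let $P$ be the orthogonal projection onto $V=Z^\perp$. By Lemma~\ref{lem:hull}, $S(A)$ and $S(A')$ have the same affine hull. Choose $\eta$, $\eta'$ and $\delta>0$ with
\[
\eta+\delta(\B\cap V)\subset S(A),
\qquad
\eta'+\delta(\B\cap V)\subset S(A').
\]
For $0\le t\le1$, let $(A_t,b_t,\eta_t)$ run along the segment from $(A,b,\eta)$ to $(A',b',\eta')$. Put
\[
\psi_t(z)=e_{\eta_t}(z)\,h(\delta Pz),
\qquad
\widetilde W_t=W_{\psi_t,\,A_tz+b_t}.
\]
By convexity of $\Omega$, we have $\psi_t\in B^\infty_{S(A_t)}$.

Write $x=x_1+x_2$ with $x_1\in V$ and $x_2\in Z$. Since $\eta_t-\eta\in V$ and $A_t=A$ on $Z$,
\[
\widetilde W_tf(x)=e_\eta(x_2)\,h(\delta x_1)\,(\Gamma U_{t,x_1}f)(x_2),
\qquad
U_{t,x_1}f=e_{\eta_t}(x_1)\,f(\cdot+A_tx_1+b_t).
\]
By \eqref{eq:PP}, the operators $U_{t,x_1}$ are uniformly bounded on $B_K^p$. They are jointly norm continuous in $(t,x_1)$, and $h(\delta x_1)$ is a Schwartz function on $V$. Together with \eqref{eq:growth}, this shows that $\widetilde W_t\in\mathcal W$ and that
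\[
\|\widetilde W_t-\widetilde W_{t'}\|
\le\|\Gamma\|\,\Bigl\|\,|h(\delta x_1)|\,\|U_{t,x_1}-U_{t',x_1}\|\,\Bigr\|_{L^q(V,dx_1)}
\longrightarrow0
\qquad(t'\to t).
\]
The bounded operators with a fixed symbol form a complex vector space, which remains path connected when zero is removed. So $W$ can be joined to $\widetilde W_0$, and $W'$ to $\widetilde W_1$. By Step~1, the resulting path stays in one class.
\end{proof}

\begin{remark}
Let $p\le q$. In one variable, $Z(a)=\{0\}$ if $\sigma|a|<\tau$, and $Z(a)=\R$ if $a=\pm\tau/\sigma$. This gives the three components of \cite[Theorem~5.7]{HHT}.

Now let $K=\Omega=\B\subset\R^n$. If $\|A\|<1$, then $S(A)$ has interior points, and all operators with such slopes form one component. If $\|A\|=1$, then $S(A)=\{0\}$, so $Z(A)=\R^n$. Each invertible matrix of norm one therefore determines its own component, which contains the operator $f\mapsto f\circ A$. For $n\ge2$ there is thus a continuum of components.
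\end{remark}

\end{document}
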